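\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\capa}{cap}

\title{Higher-dimensional partitions outgrow MacMahon's numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
MacMahon's product enumerates $d$-dimensional partitions by corner-hook volume, but for $d\ge3$ not by volume. We prove that for every $d\ge 3$ it underestimates even the exponential growth rate of the number of partitions of volume $n$. This was open for $d=3,4,5,6$. For solid partitions we raise the lower bound on the growth constant from $1.2797$ to $1.7917$, past MacMahon's value $1.7898\ldots$. The main tool is a new lower bound on the number of lower sets of a grid. We also prove that the growth constant tends to $e\log 2$ as $d\to\infty$.
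\end{abstract}

\maketitle

\section{Introduction}

Let $p_d(n)$ be the number of {\it $d$-dimensional partitions} of volume $n$. MacMahon \cite{macmahon} proposed that it equals the number $m_d(n)$ defined by
\begin{equation}\label{mac}
\sum_{n\ge0}m_d(n)\,q^n=\prod_{n\ge1}(1-q^n)^{-\binom{n+d-2}{d-1}}.
\end{equation}
This holds for $d\le2$, while $p_d(6)<m_d(6)$ for $d\ge3$ \cite{atkin}. Amanov and Yeliussizov \cite{ay} proved that \eqref{mac} is the generating function of another statistic on $d$-dimensional partitions, the {\it corner-hook volume}. They asked how $m_d(n)$ and $p_d(n)$ compare.

Both logarithms have order $n^{d/(d+1)}$ \cite{bpa,bgp}, so the first thing to compare is the {\it growth constants}
$$
\alpha_d:=\lim_{n\to\infty}\frac{\log p_d(n)}{n^{d/(d+1)}},\qquad
\gamma_d:=\lim_{n\to\infty}\frac{\log m_d(n)}{n^{d/(d+1)}}=(d+1)\left(\frac{\zeta(d+1)}{d^d}\right)^{1/(d+1)}.
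$$
The existence of the first limit was proved recently by Kalita and Rolen \cite{kr}. The equality $\alpha_d=\gamma_d$ was conjectured for $d=3$ in \cite{mr} and for all $d$ in \cite{bgp}. The bound
\begin{equation}\label{old}
\alpha_d\ge\frac{(d+1)\log 2}{(d+1)!^{1/(d+1)}}
\end{equation}
from \cite{dai}, slightly improved in \cite{yel}, refutes it for $d\ge7$. For $3\le d\le6$, simulations \cite{dg,mondal} suggest that $\alpha_d>\gamma_d$, but the proven bounds were far too weak to decide this. For example, the best ones for solid partitions were $1.2797<\alpha_3<4.0799$, see \cite{yel,kr}.

\vspace{0.5em}

Our results are as follows.

\subsection{Comparison with MacMahon's numbers} We settle all the remaining dimensions.

\begin{theorem}[cf. Sec.~\ref{sec:mac}]\label{main}
For every $d\ge3$ we have $\alpha_d>1.001\,\gamma_d$. In particular, $p_d(n)/m_d(n)\to\infty$ as $n\to\infty$. Moreover,
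$$
\alpha_3>1.7917,\qquad \alpha_4>1.675,\qquad \alpha_5>1.605,\qquad \alpha_6>1.574.
$$
\end{theorem}

These bounds compare with the earlier values as follows.
\begin{center}\small
\begin{tabular}{l|cccc}
$d$&3&4&5&6\\ \hline
previous lower bound \cite{yel}&1.279&1.339&1.392&1.436\\
MacMahon's constant $\gamma_d$&1.7898&1.6614&1.5737&1.5088\\
Theorem~\ref{main}&1.7917&1.675&1.605&1.574\\
Monte Carlo estimate \cite{mondal}&1.820&1.72&1.65&1.65
\end{tabular}
\end{center}
It follows that no statistic which `corrects' MacMahon's formula can stay close to the volume.

\begin{corollary}\label{stat}
Let $d\ge3$ and let $\mathrm{st}$ be any statistic on $d$-dimensional partitions with generating function \eqref{mac}, such as the corner-hook volume. Then $\mathrm{st}(\pi)>1.001\,n$ for all but a fraction $\exp(-\Omega(n^{d/(d+1)}))$ of the partitions $\pi$ of volume $n$.
\end{corollary}

\subsection{Counting lower sets} Theorem~\ref{main} rests on an explicit lower bound for the number of lower sets of a region of $\Z^{d+1}$ (Theorem~\ref{grid}). It yields a lower bound on $\alpha_d$ by the volume of a union of simplices (Theorem~\ref{wulff}). The last step is a finite numerical computation, whose data are all displayed in Sec.~\ref{sec:mac}.

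\subsection{Large dimensions} We have $\gamma_d\to1$ as $d\to\infty$, while the right-hand side of \eqref{old} tends to $e\log2$. The best upper bound on $\alpha_d$ for large $d$ was $7200$, due to Oganesyan \cite{oga}. We find the sharp constant.

\begin{theorem}[cf. Sec.~\ref{sec:large}]\label{limit}
We have $\lim_{d\to\infty}\alpha_d=\lim_{d\to\infty}\alpha_d/\gamma_d=e\log2=1.884\ldots$.
\end{theorem}

\section{Preliminary definitions}\label{sec:prelim}

Throughout, $D:=d+1$, logarithms are natural, $\Z_+$ is the set of positive integers, and $\e_1,\e_2,\ldots$ are the standard basis vectors. We put $\phi(t):=-t\log t$ and $\phi(0):=0$.

A {\it lower set} of a poset $P$ is a subset $I$ such that $x\le y$ and $y\in I$ imply $x\in I$. Let $J(P)$ be the number of lower sets. We order $\Z^D$ coordinatewise. A set $Q\subseteq\Z^D$ is {\it order-convex} if $x\le y\le z$ and $x,z\in Q$ imply $y\in Q$.

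A {\it $d$-dimensional partition} is a finitely supported array $\pi=(\pi_\ii)_{\ii\in\Z_+^d}$ of nonnegative integers which weakly decreases in each index. Its {\it volume} is $|\pi|=\sum\pi_\ii$. The {\it diagrams} $\{(\ii,k):1\le k\le\pi_\ii\}$ of the partitions of volume $n$ are exactly the lower sets of $\Z_+^D$ of size $n$. Since $p_d(n)$ is nondecreasing, $\widetilde p_d(n):=\sum_{k\le n}p_d(k)$ has the same growth constant $\alpha_d$.

Following \cite{ay}, attach to $\pi$ the nonnegative array $a_\ii:=\pi_\ii-\max_\ell\pi_{\ii+\e_\ell}$. The {\it corner-hook volume} of $\pi$ is $\sum(i_1+\dots+i_d-d+1)\,a_\ii$. The entry $\pi_\ii$ is determined by the entries $a_{\mathbf j}$ with $\mathbf j\ge\ii$. Also $\sum i_\ell\, a_\ii\le\sum i_\ell(\pi_\ii-\pi_{\ii+\e_\ell})=|\pi|$, so that, as in \cite{yel},
\begin{equation}\label{cv}
\sum_\ii(i_1+\dots+i_d)\,a_\ii\le d\,|\pi|.
\end{equation}

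For a finite set $P$, a vector $\theta\in\R^P$ and $I\subseteq P$, write $\theta(I):=\sum_{x\in I}\theta_x$. For a family $\mathcal A$ of subsets of $P$, write $Z(\mathcal A,\theta):=\sum_{I\in\mathcal A}e^{\theta(I)}$. We use the following case of the Ahlswede--Daykin four functions theorem \cite{ad}:
\begin{equation}\label{ad}
Z(\mathcal A,\theta)\,Z(\mathcal B,\theta)\le Z(\mathcal A\vee\mathcal B,\theta)\,Z(\mathcal A\wedge\mathcal B,\theta).
\end{equation}
Here $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ consist of the sets $I\cup I'$ and $I\cap I'$, respectively, with $I\in\mathcal A$, $I'\in\mathcal B$.

\section{A lower bound on the number of lower sets}\label{sec:grid}

\subsection{The cost of one relation} Let $P$ be a finite poset and let $r:P\to(0,1)$ be strictly decreasing. Adjoin a least element $\hat0$ and a greatest element $\hat1$, with $r_{\hat0}=1$ and $r_{\hat1}=0$. By convention, every subset of $P$ contains $\hat0$ and does not contain $\hat1$.

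For a set $E$ of pairs $x<y$ in $P$, let $\cL(E)$ be the family of $I\subseteq P$ such that $y\in I$ implies $x\in I$ whenever $(x,y)\in E$. This family is closed under unions and intersections, and it contains all lower sets. Define its {\it capacity}
$$
\capa(E):=\inf_{\theta\in\R^P}\big(\log Z(\cL(E),\theta)-\langle\theta,r\rangle\big).
$$
Taking $\theta=0$, and minimizing coordinate by coordinate when $E=\varnothing$, we get
\begin{equation}\label{cap0}
\log|\cL(E)|\ge\capa(E),\qquad \capa(\varnothing)=\sum_{x\in P}\big(\phi(r_x)+\phi(1-r_x)\big).
\end{equation}
For a chain $u<x<y<v$, define the {\it cost}
$$
c(u,x,y,v):=\phi(r_u-r_y)+\phi(r_x-r_v)-\phi(r_x-r_y)-\phi(r_u-r_v).
$$

\begin{lemma}\label{one}
Let $u<x<y<v$, where $x,y\in P$ and possibly $u=\hat0$ or $v=\hat1$. Suppose that every $I\in\cL(E)$ containing $v$ contains both $x$ and $y$, and that every $I\in\cL(E)$ containing $x$ or $y$ contains $u$. Then
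$$
\capa(E\cup\{(x,y)\})\ge\capa(E)-c(u,x,y,v).
$$
\end{lemma}

\begin{proof}
Fix $\theta$. A set in $\cL(E)$ meets the chain either in an initial segment of length $k\in\{0,\ldots,4\}$ ({\it type $k$}) or in $\{u,y\}$ ({\it type $*$}). The new relation removes exactly the sets of type $*$. Let $z_k$ and $z_*$ be the sums of $e^{\theta(I)}$ over the respective types. A set of type $2$ and a set of type $*$ have union of type $3$ and intersection of type $1$. Hence \eqref{ad} gives
\begin{equation}\label{zz}
z_2z_*\le z_1z_3.
\end{equation}
Put $(q_0,\ldots,q_4):=(1-r_u,\ r_u-r_x,\ r_x-r_y,\ r_y-r_v,\ r_v)$ and $m:=q_1+q_2+q_3$. Define $w_0:=q_0$, $w_4:=q_4$ and
$$
w_1:=\frac{q_1(q_1+q_2)}{m},\quad w_2:=\frac{(q_1+q_2)(q_2+q_3)}{m},\quad w_3:=\frac{q_3(q_2+q_3)}{m},\quad w_*:=\frac{q_1q_3}{m}.
$$
Then $\sum q_k=w_*+\sum w_k=1$ and $w_*=w_1w_3/w_2$. We omit the index $0$ if $u=\hat0$ and the index $4$ if $v=\hat1$. The remaining $q_k,w_k$ are positive. So are the $z_k$, since each remaining type $k$ contains a lower set.

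Let $\lambda_k:=\log(w_k/z_k)$, and let $\lambda$ be the first of these numbers. Let $\theta'$ equal $\lambda_k-\lambda_{k-1}$ at the $k$-th element of the chain, when that element lies in $P$, and $0$ elsewhere. Then $\lambda+\theta'(I)$ equals $\lambda_k$ on type $k$ and $\lambda_1-\lambda_2+\lambda_3$ on type $*$. Also $\lambda+\langle\theta',r\rangle=\sum q_k\lambda_k$. By \eqref{zz},
$$
e^{\lambda}Z(\cL(E),\theta+\theta')=\sum_k w_k+\frac{z_2z_*}{z_1z_3}\,w_*\le1.
$$
Using $\theta+\theta'$ in the definition of capacity, and then Jensen's inequality, we obtain
$$
\capa(E)\le\sum_k q_k\log\frac{z_k}{w_k}-\langle\theta,r\rangle\le\log\sum_kz_k-\langle\theta,r\rangle+\sum_kq_k\log\frac{q_k}{w_k}.
$$
The last sum equals $\phi(q_1+q_2)+\phi(q_2+q_3)-\phi(q_2)-\phi(m)=c(u,x,y,v)$. Since $\sum z_k=Z(\cL(E\cup\{(x,y)\}),\theta)$, it remains to take the infimum over $\theta$.
\end{proof}

\subsection{Regions of the grid} Let $Q\subset\Z^D$ be finite and order-convex. An {\it edge of direction $j$} is a pair $(x,y)$ of points of $Q$ with $y=x+\e_j$. To such an edge attach
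$$
u:=\begin{cases}x-\e_1&\text{if $j\ge2$ and $x-\e_1\in Q$,}\\ \hat0&\text{otherwise,}\end{cases}
\qquad
v:=\begin{cases}y+\e_2&\text{if $j\ge3$ and $y+\e_2\in Q$,}\\ \hat1&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{grid}
For every strictly decreasing $r:Q\to(0,1)$ we have
$$
\log J(Q)\ge\sum_{x\in Q}\big(\phi(r_x)+\phi(1-r_x)\big)-\sum_{\text{\rm edges }(x,y)}c(u,x,y,v).
$$
\end{theorem}

\begin{proof}
Start from $E=\varnothing$ and add the edges one at a time, in increasing order of $j$ and, for fixed $j$, in increasing order of $x_1-x_2$. We check that Lemma~\ref{one} applies at each step.

If $u=x-\e_1$, then $y-\e_1\in Q$ by order-convexity. The edges $(u,x)$ and $(y-\e_1,y)$ have direction $1<j$. The edge $(u,y-\e_1)$ has direction $j$ and a smaller value of $x_1-x_2$. All three are therefore already present, so a set containing $x$ or $y$ contains $u$.

Likewise, if $v=y+\e_2$, then the edges $(y,v)$, $(x,x+\e_2)$ and $(x+\e_2,v)$ are already present. So a set containing $v$ contains $x$ and $y$. For $u=\hat0$ or $v=\hat1$ the corresponding condition is trivial.

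At the end, $\cL(E)$ is the family of lower sets of $Q$, again by order-convexity. The result follows from \eqref{cap0}.
\end{proof}

\begin{remark}
With $u=\hat0$ and $v=\hat1$ on every edge, the right-hand side is the Bethe approximation, which Ruozzi \cite{ruozzi} proved to be a lower bound for all binary log-supermodular models. Our choice of $u,v$ adds corrections from squares and cubes of the grid, of the kind used heuristically in Kikuchi's cluster variation method \cite{kikuchi}. The idea of following a capacity through local operations comes from \cite{gurvits,sv}.
\end{remark}

\section{Polyhedral shapes}\label{sec:shapes}

We apply Theorem~\ref{grid} near a hyperplane with normal $\nu$, with $r$ following a Gaussian profile. For integers $k$ and $m\ge0$, put
$$
F_k:=\frac1{\sqrt{2\pi}}\int_{k/10}^\infty e^{-t^2/2}\,dt,\qquad
A_m:=\sum_{k\in\Z}\phi(F_k-F_{k+m}),\qquad
A_\infty:=\sum_{k\in\Z}\big(\phi(F_k)+\phi(1-F_k)\big),
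$$
and let $b_m:=A_\infty-A_m$.

\begin{definition}
For $\nu\in\Z_+^D$ with $\nu_1\le\dots\le\nu_D$, let
\begin{equation}\label{s}
s(\nu):=\Delta(0)-\sum_{j=3}^D\Delta(\nu_j),\quad\text{where }\ \Delta(m):=b_m-b_{m+\nu_1}-b_{m+\nu_2}+b_{m+\nu_1+\nu_2}.
\end{equation}
We extend $s$ to $\Z_+^D$ as a symmetric function. A vector is {\it primitive} if its coordinates have greatest common divisor $1$.
\end{definition}

\begin{theorem}\label{wulff}
Let $\mathcal N\subset\Z_+^D$ be a finite set of primitive vectors with $s(\nu)>0$, and let
$$
\Omega:=\bigcup_{\nu\in\mathcal N}\{x\in\R_{\ge0}^D:\nu\cdot x\le s(\nu)\}.
$$
Then $\alpha_d\ge D\,\vol(\Omega)^{1/D}$.
\end{theorem}

\begin{proof}
Let $\Gamma_\nu$ be the set of $x\in\R^D_{\ge0}$ with $\nu\cdot x=s(\nu)$ and $\mu\cdot x\ge s(\mu)$ for all $\mu\in\mathcal N$. Put $\sigma_\nu:=\area(\Gamma_\nu)/\|\nu\|_2$. The pyramids with apex $0$ over these faces tile $\Omega$, so
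\begin{equation}\label{pyr}
D\vol(\Omega)=\sum_\nu\sigma_\nu\, s(\nu).
\end{equation}
Fix a large integer $M$, let $L\to\infty$, and put $\ell_\nu:=\lfloor Ls(\nu)\rfloor$. Define
$$
Q_\nu:=\{x\in\Z_+^D:\ |\nu\cdot x-\ell_\nu|\le M,\ \ \mu\cdot x>\ell_\mu+M\text{ for all }\mu\in\mathcal N\setminus\{\nu\}\}.
$$
Each $Q_\nu$ is order-convex. If $x\in Q_\nu$ and $y\in Q_\mu$ with $\mu\ne\nu$, then $\mu\cdot x>\mu\cdot y$, so $x\not\le y$. Hence the union $Q$ of these sets has $\prod J(Q_\nu)$ lower sets. They generate distinct lower sets of $\Z_+^D$, each of size at most $(\vol(\Omega)+o(1))L^D$.

To estimate $J(Q_\nu)$, permute the coordinates so that $\nu_1\le\dots\le\nu_D$. Call $k(x):=\nu\cdot x-\ell_\nu$ the {\it level} of $x$, and apply Theorem~\ref{grid} with $r_x=F_{k(x)}$. Assign to $x$ its term $\phi(r_x)+\phi(1-r_x)$ minus the costs of the edges starting at $x$. These contributions are bounded. By uniform continuity of $\phi$ they tend to $0$ uniformly as $|k(x)|\to\infty$, whether or not $u=\hat0$ or $v=\hat1$.

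Call $x$ {\it interior} if all lattice points within $\ell_1$-distance $2$ of it lie in $Q_\nu$. The contribution of an interior point depends only on its level. Summing over all levels $k\in\Z$, the terms $\phi(r_x)+\phi(1-r_x)$ give $A_\infty$, and the costs give
\begin{align*}
&A_\infty-A_{\nu_1}&&\text{in direction }1,\\
&A_{\nu_1+\nu_2}-A_{\nu_2}&&\text{in direction }2,\\
&A_{\nu_1+\nu_j}+A_{\nu_2+\nu_j}-A_{\nu_j}-A_{\nu_1+\nu_2+\nu_j}&&\text{in direction }j\ge3.
\end{align*}
As $A_0=0$, the total is $s(\nu)$.

Since $\nu$ is primitive, the integer points of each level form a translate of a lattice of covolume $\|\nu\|_2$. So each level $|k|\le M$ contains $\sigma_\nu L^d+o(L^d)$ points of $Q_\nu$. If $|k|\le M-2\nu_D$, then all but $o(L^d)$ of them are interior. Therefore
$$
\log J(Q_\nu)\ge\sigma_\nu\,(s(\nu)-\varepsilon_M)\,L^d-o(L^d),
$$
where $\varepsilon_M\to0$ as $M\to\infty$. Sum over $\nu$ and use \eqref{pyr}. Letting $L\to\infty$ and then $M\to\infty$ gives $\alpha_d\vol(\Omega)^{d/D}\ge D\vol(\Omega)$.
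\end{proof}

\begin{remark}
The set $\Omega$ is a Wulff shape in which $s$ takes the place of the unknown surface tension. See \cite{ck} for the exact Wulff construction for plane partitions, and \cite{kr} for a variational description of $\alpha_d$.
\end{remark}

\section{Comparison with MacMahon's numbers}\label{sec:mac}

We list only weakly increasing vectors $\nu$. The set $\mathcal N$ always consists of all their permutations, so $\Omega$ is symmetric. All listed vectors are primitive.

\subsection{The numbers $b_m$} Table~\ref{tb} lists $10^4\,b_m$, each entry with an error less than $1$. In the series defining $A_m$ and $A_\infty$, the terms with $|k|>150$ are negligible at this precision. Hence the value of $s(\nu)$ computed from \eqref{s} and Table~\ref{tb} has an error less than $4d\cdot10^{-4}$. Everything else in this section is arithmetic with these entries.

\begin{table}[ht]\small
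\begin{tabular}{r|rrrrrrrr}
$m$&$+0$&$+1$&$+2$&$+3$&$+4$&$+5$&$+6$&$+7$\\ \hline
0&180639&143420&120039&101840&86965&74520&63967&54946\\
8&47194&40513&34744&29757&25446&21721&18506&15733\\
16&13345&11293&9533&8026&6739&5643&4711&3922\\
24&3255&2694&2222&1827&1497&1223&995&807\\
32&652&526&422&337&269&213&168&133\\
40&104&81&63&49&38&29&22&17\\
48&13&10&7&6&4&3&2&2\\
56&1&1&1&0&0&0&0&0
\end{tabular}
\medskip
\caption{The values of $10^4\,b_m$ for $0\le m\le63$.}\label{tb}
\end{table}

\subsection{Estimating the volume} Let $T:=\{y\in\R^d:y_1\ge\dots\ge y_d\ge0,\ \sum y_j=1\}$. Let $T'\subseteq T$ be a simplex with centroid $\omega$ which covers a fraction $\beta$ of $T$. Given $\rho>0$ and increasing vectors $\nu^{(1)},\ldots,\nu^{(4)}\in\mathcal N$, put
$$
\bar f:=\sum_{i=1}^4\frac{i^d-(i-1)^d}{4^d}\,f_{\nu^{(i)}}(\tau_i\,\rho\,\omega),
$$
where
$$
f_\nu(y):=\frac{s(\nu)-(\nu_1+\nu_2)y_1-\nu_3y_2-\dots-\nu_Dy_d}{\nu_1},\qquad
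\tau_i:=\frac{d}{4D}\cdot\frac{i^D-(i-1)^D}{i^d-(i-1)^d}.
$$

\begin{lemma}\label{volume}
Subdivide $T$ into simplices $T'$, and choose $\rho,\nu^{(1)},\ldots,\nu^{(4)}$ for each of them. Then
$$
\vol(\Omega)\ge\frac{D}{d!}\sum_{T'}\beta\,\rho^d\,\bar f.
$$
\end{lemma}

\begin{proof}
By symmetry, $\vol(\Omega)$ is $D!$ times the volume of the part where $x_1\ge\dots\ge x_D$. The fiber of this part over a weakly decreasing $y=(x_2,\ldots,x_D)\ge0$ has length at least $f_\nu(y)$, for each increasing $\nu\in\mathcal N$. Integrate this inequality with $\nu=\nu^{(i)}$ over the cell
$$
\{ty:\ y\in T',\ (i-1)\rho/4\le t\le i\rho/4\}.
$$
The cells have disjoint interiors. This one has volume $\beta\rho^d(i^d-(i-1)^d)/(4^d\,d!^2)$ and centroid $\tau_i\rho\,\omega$. Since $f_\nu$ is affine, the claim follows.
\end{proof}

\subsection{Solid partitions, $d=3$} The triangle $T$ has vertices $(1,0,0)$, $(\frac12,\frac12,0)$, $(\frac13,\frac13,\frac13)$. Trisect its sides and cut it into nine congruent triangles, so that $\beta=1/9$. The weights in $\bar f$ are $(1,7,19,37)/64$, and
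$$
(\tau_1,\ldots,\tau_4)=\left(\tfrac3{16},\tfrac{45}{112},\tfrac{195}{304},\tfrac{525}{592}\right).
$$
Table~\ref{t3} gives our choices. The errors in $s$ change each $\bar f$ by less than
$$
0.0012\cdot\tfrac1{64}\left(1+\tfrac73+\tfrac{19}5+\tfrac{37}7\right)<0.00024,
$$
and this has been subtracted in the last column.

\begin{table}[ht]\footnotesize
\begin{tabular}{cc|cccc|c}
$54\,\omega$&$\rho$&$\nu^{(1)}$&$\nu^{(2)}$&$\nu^{(3)}$&$\nu^{(4)}$&$\bar f\ge$\\ \hline
(47,5,2)&0.57&(1,7,21,27)&(3,9,23,29)&(5,9,23,29)&(7,8,22,28)&0.3636\\
&&2.8564&6.1863&8.1444&9.0586&\\ \hline
(40,10,4)&0.54&(2,13,23,28)&(4,12,21,27)&(6,11,20,26)&(8,10,19,25)&0.3664\\
&&5.3015&7.8001&9.2879&10.1165&\\ \hline
(38,14,2)&0.56&(2,13,20,32)&(4,12,19,31)&(6,11,17,30)&(8,10,16,29)&0.3467\\
&&5.2555&7.7501&9.1250&9.9050&\\ \hline
(35,11,8)&0.54&(2,14,22,25)&(4,13,21,23)&(7,13,20,22)&(9,11,19,21)&0.3455\\
&&5.3269&7.8621&10.3007&10.7364&\\ \hline
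(31,19,4)&0.57&(2,15,18,28)&(4,14,17,27)&(7,13,16,26)&(10,12,15,25)&0.3254\\
&&5.3073&7.8553&10.0657&11.1574&\\ \hline
(28,16,10)&0.56&(2,16,20,23)&(5,16,20,23)&(7,14,18,21)&(11,13,17,20)&0.3203\\
&&5.3685&9.2230&10.2638&11.8090&\\ \hline
(29,23,2)&0.60&(2,15,16,32)&(4,14,15,31)&(7,13,14,30)&(10,12,13,29)&0.3120\\
&&5.2406&7.7240&9.8513&10.8703&\\ \hline
(26,20,8)&0.58&(2,16,18,23)&(5,16,18,24)&(8,15,16,22)&(11,13,15,21)&0.3058\\
&&5.2971&9.1138&10.8686&11.5671&\\ \hline
(23,17,14)&0.58&(2,17,19,20)&(5,17,19,20)&(8,15,18,19)&(12,14,17,18)&0.3056\\
&&5.3103&9.1059&10.8928&12.1673&
\end{tabular}
\medskip
\caption{The data for $d=3$. Under each $\nu$ is $s(\nu)$ as computed from Table~\ref{tb}.}\label{t3}
\end{table}

\begin{example}
Take $\nu=(7,8,22,28)$ from the first row. In units of $10^{-4}$ we have $\Delta(0)=180639-54946-47194+15733=94232$, $\Delta(22)=2706$ and $\Delta(28)=940$. This gives the entry $9.0586$, and
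$$
f_\nu(\tau_4\rho\,\omega)\approx\frac17\left(9.0586-\frac{525}{592}\cdot0.57\cdot\frac{15\cdot47+22\cdot5+28\cdot2}{54}\right)\approx0.1293.
$$
\end{example}

The nine rows give $\sum\rho^3\bar f>0.5435$. By Lemma~\ref{volume}, $\vol(\Omega)>\frac2{27}\cdot0.5435=\frac{1.087}{27}$. Theorem~\ref{wulff} now yields
$$
\alpha_3>4\left(\frac{1.087}{27}\right)^{1/4}>1.7917,\qquad\text{whereas}\qquad\gamma_3=4\left(\frac{\zeta(4)}{27}\right)^{1/4}\ \text{ with }\ \zeta(4)=1.0823\ldots.
$$

\subsection{Dimensions $d=4,5,6$} For $d=4$ no subdivision is needed. Take $T'=T$, so that $\omega=(25,13,7,3)/48$, and let $\rho=0.54$. We use the following vectors.
\begin{center}\small
\begin{tabular}{c|cccc}
$\nu^{(i)}$&(2,16,20,24,29)&(5,16,20,24,30)&(8,15,19,23,28)&(11,13,18,22,27)\\ \hline
$s(\nu^{(i)})$ from Table~\ref{tb}&5.3465&9.1961&11.1640&11.9419
\end{tabular}
\end{center}
Allowing for the errors, $\bar f>0.2389$. Hence $\vol(\Omega)>\frac5{24}\cdot0.54^4\cdot0.2389>0.335^5$, and $\alpha_4>1.675$.

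For $d=5,6$ the permutations of a single increasing $\nu$ suffice. Put $N_k:=\nu_1+\dots+\nu_k$. The part of $\Omega$ where $x_1\ge\dots\ge x_D$ contains the simplex with vertices $0$ and $s(\nu)(\e_1+\dots+\e_k)/N_k$ for $1\le k\le D$. Thus $\vol(\Omega)\ge s(\nu)^D/\prod N_k$, and we obtain the following bounds.
\begin{center}\small
\begin{tabular}{c|cccc}
$d$&$\nu$&$s(\nu)>$&$(\prod N_k)^{1/D}<$&$\alpha_d>$\\ \hline
5&(11,15,19,22,26,31)&12.407&46.38&1.605\\
6&(12,16,19,22,25,28,33)&12.804&56.93&1.574
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{main}]
For $3\le d\le6$, the bounds just proved exceed $1.001\,\gamma_d$. For $d\ge7$, the right-hand side of \eqref{old} increases with $d$, while $\gamma_d=\frac{d+1}d(d\,\zeta(d+1))^{1/(d+1)}$ decreases. Hence $\alpha_d>1.47$ and $\gamma_d<1.46$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stat}]
The number of partitions with $\mathrm{st}(\pi)\le1.001\,n$ is
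$$
\sum_{k\le1.001n}m_d(k)\le\exp\big((1.001\,\gamma_d+o(1))\,n^{d/D}\big),
$$
and $1.001\,\gamma_d<\alpha_d$.
\end{proof}

\section{Large dimensions}\label{sec:large}

In this section we prove Theorem~\ref{limit}. By \eqref{old}, only the upper bound is needed. The proof is an encoding argument of container type, in the tradition of Kleitman's work on Dedekind's problem \cite{kleitman}. For lower sets of a cube, in place of lower sets of given size, the analogous result is known, see \cite{frt} and the recent refinement \cite{flux}.

Fix $0<\varepsilon<1/10$, take $d$ large, and then let $n\to\infty$. Put $N:=n^{1/D}$, so that $n^{d/D}=n/N=N^d$. We write $o_d(1)$ for a quantity that does not depend on $n$ and tends to $0$ as $d\to\infty$. Note that
\begin{equation}\label{self}
\log\widetilde p_d(k)\le\alpha_d\,k^{d/D}+o(N^d)\quad\text{uniformly in }k\le n.
\end{equation}
For $x\in\Z_+^D$, define the {\it weight} of direction $i$ at $x$, the total weight, and a threshold by
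$$
w_i(x):=\min\left(\frac{x_i-1}{N},\sqrt D\right),\qquad W(x):=\sum_iw_i(x),\qquad t:=\frac{(1-\varepsilon)D}{e}.
$$
Let $X:=\{x:W(x)\ge t\}$, and let $I$ range over the lower sets of $\Z_+^D$ of size $n$.

\subsection{Outside $X$}

\begin{lemma}\label{outside}
For large $n$, there are at most $\exp(o_d(1)(1+\alpha_d)N^d)$ possibilities for $I\setminus X$.
\end{lemma}

\begin{proof}
We first truncate by means of the array $(a_\ii)$, as in \cite{kr}. The set $I\cap\{x_1>D^5N\}$ is determined by the $a_\ii$ with $i_1>D^5N$. Write $|\ii|:=i_1+\dots+i_d$ and $h:=1/(D^3N)$. By \eqref{cv}, the logarithm of the number of choices for these entries is at most
$$
h\,dn-\sum_{\ii:\ i_1>D^5N}\log\big(1-e^{-h|\ii|}\big)\le\big(D^{-2}+4D^{3d}e^{-D^2}\big)N^d.
$$
By symmetry the same bound holds for each of the $D$ coordinates. Together they contribute $o_d(1)N^d$.

What remains is a lower set contained in $B:=\{x\notin X:\max x_i\le D^5N\}$. A point of $B$ has at most $\sqrt D$ directions of weight $\sqrt D$. Therefore, as $n\to\infty$,
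$$
\frac{|B|}{n}\le\sum_{k\le\sqrt D}\binom Dk D^{5k}\frac{t^{D-k}}{(D-k)!}+o(1)\le(1-\varepsilon)^De^{O(\sqrt D\log D)}.
$$
The right-hand side is $o_d(1)$, so \eqref{self} finishes the proof.
\end{proof}

\subsection{Inside $X$} Call direction $i$ {\it good} at $x$ if $x-\e_i\in I$ and $x+\e_i\notin I$. Call it {\it bad} if $x+\e_i\in I$, or if $x-\e_i\in\Z_+^D\setminus I$. A direction that is neither good nor bad has weight $0$.

On a line $\Lambda$ in direction $i$, this direction is good at no more than two points, and they are consecutive. At each of them $w_i(x)\le|I\cap\Lambda|/N$. For fixed $i$, summing over all such lines gives
\begin{equation}\label{lines}
\sum_\Lambda|I\cap\Lambda|/N=N^d.
\end{equation}

\begin{lemma}\label{inside}
For large $n$, there are at most $\exp\big(\big(\frac{e\log2}{1-\varepsilon}+o_d(1)(1+\alpha_d)\big)N^d\big)$ possibilities for $I\cap X$.
\end{lemma}

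\begin{proof}
Call direction $i$ {\it heavy} at $x$ if $w_i(x)>1/10$. Every $x\in X$ has at least $(t-D/10)/\sqrt D\ge\sqrt D/5$ heavy directions. Split $\Z_+^D$ into $4^D$ {\it pieces}, according to the class of $x$ modulo $2$ and the set of its heavy directions. Each piece $P$ is a product of arithmetic progressions, so after reindexing $I\cap P$ is the diagram of a $d$-dimensional partition. By concavity,
\begin{equation}\label{pieces}
\sum_P|I\cap P|^{d/D}\le4N^d.
\end{equation}

{\it Step 1: the fingerprint.} Select each of the $2^D$ classes modulo $2$ independently with probability $\eta:=D^{-1/4}$. Direction $i$ is {\it visible} at $x$ if the common class of $x\pm\e_i$ is selected. For fixed $x$, these $D$ events are independent. A piece, and each of its points, is {\it blind} if it has at least $\sqrt D/5$ heavy directions and none of them is visible. A piece is {\it revealed} if it is blind or its class is selected. This has probability at most $\eta+(1-\eta)^{\sqrt D/5}\le2\eta$. The {\it fingerprint} of $I$ consists of the selection and the sets $I\cap P$ for all revealed pieces $P$.

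Let $U$ be the set of $x\in X$ that are not blind and have no visible bad direction. The fingerprint determines $U$. It also determines $I\cap(X\setminus U)$, since $x+\e_i\in I$ forces $x\in I$, and $x-\e_i\in\Z_+^D\setminus I$ forces $x\notin I$.

Let $\delta(x)$ be the total weight of the bad directions at $x$. Call $x\in U$ {\it exceptional} if $\delta(x)>D^{0.8}$. Every point of $U$ has a heavy good direction. By \eqref{lines}, at most $20DN^d$ points have such a direction, and this set of points does not depend on the selection. A point with $\delta(x)>D^{0.8}$ has at least $D^{0.3}$ bad directions, so it lies in $U$ with probability at most $\exp(-D^{0.05})$. By \eqref{pieces} and Markov's inequality, for each $I$ we can fix a selection such that
$$
\sum_{P\text{ revealed}}|I\cap P|^{d/D}\le24\eta N^d,\qquad\#\{\text{exceptional points}\}\le60D\,e^{-D^{0.05}}N^d.
$$
There are $e^{O(\log n)}$ choices for the selection and the sizes $|I\cap P|$. So by \eqref{self}, at most $\exp(24\eta\,\alpha_dN^d+o(N^d))$ fingerprints occur.

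{\it Step 2: the set $I\cap U$.} At a non-exceptional point of $U$, the good directions have total weight at least $t-D^{0.8}$. Together with \eqref{lines} and the bound $\delta(x)\le D^{3/2}$, this gives
$$
|U|\le\left(\frac{2D}{t-D^{0.8}}+o_d(1)\right)N^d\le7N^d,\qquad\sum_{x\in U}\delta(x)\le8D^{0.8}N^d.
$$
Let $U^+$ be the set of $y\in U$ at which the directions $i$ with $y-\e_i\in U$ have total weight at least $D^{0.9}$. This set is determined by the fingerprint.

If $y\in I\cap U^+$, then each such direction $i$ is bad at $y-\e_i$, where its weight is at least $w_i(y)-1/N$. Hence
$$
(D^{0.9}-D/N)\,|I\cap U^+|\le\sum_{x\in U}\delta(x).
$$
Thus $I\cap U^+$ is a subset of $U$ of size $o_d(1)N^d$, and there are $\exp(o_d(1)N^d)$ choices for it.

Now let $y\in U\setminus U^+$ be non-exceptional. The good directions $i$ at $y$ with $y-\e_i\notin U$ have total weight at least $t-2D^{0.9}$. On a line in direction $i$, at most one $y\in U$ has $i$ good and $y-\e_i\notin U$, because the two good points are consecutive. By \eqref{lines},
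$$
|U\setminus U^+|\le\left(\frac{D}{t-2D^{0.9}}+o_d(1)\right)N^d=\left(\frac e{1-\varepsilon}+o_d(1)\right)N^d.
$$
There are at most $2^{|U\setminus U^+|}$ choices for $I\cap(U\setminus U^+)$. Multiplying the three counts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Lemmas~\ref{outside} and \ref{inside} give
$$
\alpha_d\le\frac{e\log2}{1-\varepsilon}+o_d(1)(1+\alpha_d).
$$
Since $\alpha_d$ is finite and $\varepsilon$ is arbitrary, $\limsup\alpha_d\le e\log2$. The matching lower bound is \eqref{old}, and $\gamma_d\to1$.
\end{proof}

\section{Concluding remarks and open questions}

\subsection{The value of $\alpha_3$} We have not determined $\alpha_d$ for any $d\ge3$. The bound $1.7917$ is within $2\%$ of the Monte Carlo estimates in \cite{dg,mondal}. Theorem~\ref{wulff} accepts any number of normals, and we took only enough to pass $\gamma_3$. Is there an upper bound of comparable accuracy?

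\subsection{The crossing point} For each $d\ge3$ we have $p_d(6)<m_d(6)$, and now $p_d(n)>m_d(n)$ for all large $n$. Does $p_d(n)-m_d(n)$ change sign only once?

\subsection{The rate of convergence} By Theorem~\ref{limit}, the ratio of the two sides of \eqref{old} tends to $1$. Does it do so exponentially fast in $d$?

\end{document}
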